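# Generic regularity for the Alt–Phillips problem two dimensions beyond the critical one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider nonnegative minimizers of $\int|\nabla u|^2+u^\gamma\mathbf 1_{\{u>0\}}$, with $\gamma\in(-2,1)$. Let $d^*$ be the largest dimension in which all free boundaries are smooth. We prove that, for almost every datum in an increasing family, the free boundary is smooth in dimensions $d\le d^*+2$. In every dimension, the generic singular set has Minkowski codimension at least a number $N_\gamma>d^*+2$ that does not depend on $d$. The first statement was known only for $\gamma=0$. The second is new for every $\gamma$.

## 1. Setting and results

Fix $\gamma\in(-2,1)$ and set
$$E(u)=\int|\nabla u|^2+u^\gamma\mathbf 1_{\{u>0\}}.$$
The case $\gamma=0$ is the Alt–Caffarelli functional. A *minimizer* in a ball is a nonnegative $H^1$ function of finite energy that minimizes $E$ among nonnegative functions with the same trace. Put
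$$\beta=\frac2{2-\gamma},\qquad \alpha=\beta\gamma\in(-1,2),\qquad w=\beta u^{1/\beta}.$$
We also call $w$ a minimizer. It minimizes $J(w)=\int_{\{w>0\}}w^\alpha(|\nabla w|^2+1)$, and in $\{w>0\}$
$$\Delta u=\frac\gamma2u^{\gamma-1},\qquad \Delta w=\frac\alpha2\,\frac{1-|\nabla w|^2}{w}.\tag{1}$$

Write $\Gamma(w)=\partial\{w>0\}$ for the interior free boundary, and $w_{x,r}(y)=w(x+ry)/r$. A *cone* is a nonzero $1$-homogeneous minimizer $W$ on $\mathbb R^d$. It is *flat* if $W=(x\cdot e)^+$ with $|e|=1$, and *singular* otherwise. A free boundary point is *regular* if it has a flat tangent cone. The other free boundary points form $\operatorname{Sing}(w)$.

Let $d^*=d^*(\gamma)$ be the largest dimension in which all cones are flat. We assume $d^*<\infty$, since otherwise there is nothing to prove.

A family of nonnegative data $\varphi_t\in H^{1/2}\cap L^\infty(\partial B_1)$, $t\in(-1,1)$, is *admissible* if, for some $\theta>0$ and all $t<t'$,
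$$\varphi_{t'}-\varphi_t\ge\theta(t'-t)\quad\text{a.e. on }\{\varphi_t>0\}.$$
When $\gamma<0$ we require this on all of $\partial B_1$. This includes the families used in [FY1] and [FY2]. Throughout, $u_t$ is an arbitrary choice of minimizer with trace $\varphi_t$, and $w_t=\beta u_t^{1/\beta}$.

### Previous results

- Fernández-Real and Yu [FY1] treated $0\le\gamma<1$. They proved generic smoothness for $d\le d^*+1$, and $\dim_{\mathcal H}\operatorname{Sing}(w_t)\le d-d^*-2$ for a.e. $t$ in higher dimensions.
- For $\gamma=0$ only, they later [FY2] reached $d\le d^*+2$, and the Hausdorff dimension bound $d-d^*-2-\gamma_d$ with a dimensional constant $\gamma_d>0$. They explicitly left the Alt–Phillips case open.
- One has $d^*(0)=6$ by [O] and [DJ], and $d^*\ge3$ for $0<\gamma\le2/3$ by [F]. Always $d^*\ge2$ [AP, DS2], with equality for $\gamma$ close to $1$ [SY].

I know of no previous generic regularity theorem for $\gamma<0$.

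### New results

**Theorem A.** For each $\gamma\in(-2,1)$ there is $N_\gamma>d^*+2$, depending only on $\gamma$, such that the following hold in every dimension $d$ and for every admissible family.

1. If $d<N_\gamma$, and in particular if $d\le d^*+2$, then $\operatorname{Sing}(w_t)=\emptyset$ for all $t$ outside a set of Hausdorff dimension less than $1$.
2. If $d\ge N_\gamma$, then for a.e. $t$ and every compact $K\subset B_1$, the upper Minkowski dimension of $K\cap\operatorname{Sing}(w_t)$ is at most $d-N_\gamma$.
3. For compact $K\subset B_1$ and $I\subset(-1,1)$, and $\varepsilon>0$, there is $C$ such that for $0<r<1$ the set
$$\{(x,t)\in B_1\times I:\operatorname{dist}(x,K\cap\operatorname{Sing}(w_t))\le r\}$$
has outer measure at most $Cr^{N_\gamma-\varepsilon}$.

Since the choice of $u_t$ is arbitrary, parts 1 and 2 hold for all minimizers at once. They apply to the family $\varphi+1+t$, so they can be achieved by adding an arbitrarily small constant to any bounded nonnegative datum.

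Using the bounds on $d^*$ valid throughout each range, generic smoothness now holds as follows.

| Exponent | Previously | Here |
|---|---|---|
| $2/3<\gamma<1$ | $d\le3$ | $d\le4$ |
| $0<\gamma\le2/3$ | $d\le4$ | $d\le5$ |
| $\gamma=0$ | $d\le8$ | $d\le8$ |
| $-2<\gamma<0$ | $d\le2$ | $d\le4$ |

We next define $N_\gamma$ and state a finer theorem. Let $\mathcal C_d$ be the set of singular cones in $\mathbb R^d$. For $W\in\mathcal C_d$ put
$$V(W)=\{y:\partial_yW\equiv0\},\qquad j(W)=\dim V(W),\qquad M=\overline{\{W>0\}}\setminus\operatorname{Sing}(W).$$
Since $x\cdot\nabla W=W$, the gradient does not vanish in $\{W>0\}$. There we define
$$\nu=\nabla W/|\nabla W|,\qquad \mu=W^\alpha|\nabla W|^2.$$
Set
$$\Lambda(W)=\min_\Sigma\ \sup_\zeta\ \frac{\int_\Sigma\mu\,(|\nabla\nu|^2\zeta^2-|\nabla\zeta|^2)}{\int_\Sigma\mu\,\zeta^2}.\tag{2}$$
Here $\Sigma$ runs over the components of $M\cap\mathbb S^{d-1}$. The function $\zeta\not\equiv0$ is Lipschitz with compact support in $\Sigma$, so it need not vanish on the regular free boundary. With $b=d-2+\alpha>0$, define
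$$\sigma(W)=\max\{\kappa\in[0,b/2]:\kappa(b-\kappa)\le\Lambda(W)\},$$
$$\sigma_k=\inf_{\mathcal C_k}\sigma,\qquad N_\gamma=\inf_{k>d^*}(k+1+\sigma_k).$$
We will show that $\sigma_k>0$. Hence $N_\gamma\ge d^*+2+\min\{1,\sigma_{d^*+1}\}>d^*+2$.

**Theorem B.** Let $q\ge0$. For a.e. $t$, at $\mathcal H^q$-almost every point of $\operatorname{Sing}(w_t)$ some tangent cone satisfies
$$j(W)\ge q+1+\sigma(W).$$
In particular, taking $q=0$, for a.e. $t$ every singular point has a tangent cone that is invariant along a two-dimensional plane.

For $\gamma=0$, the advances over [FY2] are the gain independent of $d$, the Minkowski and volume estimates, and Theorem B. I do not prove generic smoothness in $\mathbb R^9$ for $\gamma=0$. Section 6 reduces it to an eigenvalue inequality for cones in $\mathbb R^7$. The lower bound for $\sigma_k$ comes from compactness and is not explicit.

**Origin of the ideas.** Separating ordered minimizers by positive Jacobi fields goes back to Hardt and Simon, and was developed in [Wa, CMS, FY2]. Weighing $j(W)$ against $\sigma(W)$ cone by cone follows [CMSW]. Sorting points by their behaviour at each scale follows [CN]. The form (2) is that of Sternberg and Zumbrun [SZ]. The hodograph transform was applied to this problem in [CT]. Used together, these last two tools remove the singular potential from the linearized Alt–Phillips equation.

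## 2. Preliminaries

We use the following standard facts, whose constants depend only on $d$ and $\gamma$. See [V] for $\gamma=0$, [AP, DS1, FY1] for $0<\gamma<1$, and [DS2] for $\gamma<0$.

**(P1) Growth.** Minimizers are continuous, and smooth where positive. If $w$ minimizes in $B_{2r}(x)$ and $x\in\Gamma(w)$, then $w$ is $C$-Lipschitz in $B_r(x)$, and
$$\max_{\overline B_r(x)}w\ge c_*r,\qquad J(w;B_r(x))\le Cr^{d+\alpha}.$$

**(P2) Compactness.** Locally uniform limits of minimizers are minimizers.

**(P3) Weiss's formula.** In the situation of (P1),
$$\int_{B_r(x)}|y-x|^{-d-2\beta}\big((y-x)\cdot\nabla u-\beta u\big)^2dy\le C.$$
In particular, blow-ups are cones.

**(P4) Flatness.** For each $\eta>0$ there is $\varepsilon>0$ with the following property. If $w$ minimizes in $B_2$ and $|w-x_d^+|\le\varepsilon$ there, then $\Gamma(w)\cap B_1$ consists of regular points, and $|\nabla w-e_d|\le\eta$ in $B_1\cap\{w>0\}$.

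**(P5) Dimension reduction.** A blow-up of a cone at a free boundary point $p\ne0$ is invariant along $p$. A cone invariant along a line induces a cone in one dimension less. Moreover $d^*\ge2$ and $\dim_{\mathcal H}\operatorname{Sing}(w)\le d-d^*-1$.

The gradient bound in (P4) is the usual consequence of iterating improvement of flatness at the nearest free boundary point and then applying interior estimates. The regular part is smooth [RR, CT].

By (P1), (P2) and (P4), limits of singular points are singular, and $\mathcal C_d$ is compact for locally uniform convergence.

If $w\le\tilde w$ are minimizers, then $z=\tilde u-u$ solves $\Delta z=a(x)z$ in $\{w>0\}$. Where both minimizers lie between two positive constants, $a$ is bounded and $z$ is comparable to $\tilde w-w$. There we may use the strong maximum principle, interior estimates and the *interior Harnack inequality*.

**Lemma 1.** Let $u,\tilde u$ be minimizers in a ball $B$, with traces $\varphi\le\tilde\varphi$.

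(a) $u\vee\tilde u$ and $u\wedge\tilde u$ are minimizers.

(b) If $\Omega'$ is a union of components of $\{u>0\}$, then $u\mathbf 1_{\Omega'}$ is a minimizer.

(c) If $\varphi<\tilde\varphi$ a.e. on $\{\varphi>0\}$, then $u\le\tilde u$.

(d) Let $P=(x\cdot e-a)^+$ with $|e|=1$. If $w\le P$ on $\partial B$, then $w\le P$ in $B$. The same holds with $\ge$.

*Proof.* (a) This follows from the identity $E(u\vee\tilde u)+E(u\wedge\tilde u)=E(u)+E(\tilde u)$.

(b) By continuity of $u$, both $u'=u\mathbf 1_{\Omega'}$ and $u''=u-u'$ lie in $H^1(B)$. If $v\ge0$ has the trace of $u'$, then $v\vee u''$ has the trace of $u$. Hence
$$E(u')+E(u'')=E(u)\le E(v\vee u'')\le E(v)+E(u'').$$

(c) We adapt the argument of [FY1]. Suppose $u(x_0)>\tilde u(x_0)$, and let $\Omega'$ be the component of $\{u>0\}$ containing $x_0$. By (a) and the strong maximum principle, $u\vee\tilde u=u$ in $\Omega'$. So $u'\wedge(\tilde u-u)^+\equiv0$, where $u'=u\mathbf 1_{\Omega'}$. Taking traces and using the hypothesis, we find that $u'$ has zero trace. By (b), $u'=0$, a contradiction.

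(d) Every competitor $v$ of finite energy satisfies
$$J(v)=\int_{\{v>0\}}v^\alpha|\nabla v-e|^2+\frac2{1+\alpha}\int_B\partial_e(v^{1+\alpha}).$$
The last term depends only on the trace, so $P$ is a minimizer. Any other minimizer with the same trace has $\nabla v=e$ on $\{v>0\}$. It therefore depends only on $x\cdot e$, and equals $P$. Now apply (a) to $w$ and $P$. ∎

By (b) and (P1), each component of the positivity set of a cone contains a point of $\overline B_1$ where $W\ge c_*$, and a ball of fixed radius around that point. So there are finitely many components. By (P4), they correspond bijectively to the components of $M$.

We will not need to know that there is only one component. The next lemma is enough.

**Lemma 2.** If $W$ is a singular cone, then $\nu$ is nonconstant on each component of $\{W>0\}$.

*Proof.* Suppose $\nu\equiv e_d$ on a component $\Omega'$. The cone $W\mathbf 1_{\Omega'}$ then depends only on $x_d$, so it equals $x_d^+$ by (P5). It therefore suffices to prove the following claim:

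*A cone $W$ that equals $x_d$ on $\{x_d>0\}$ is flat.*

We use induction on $d$. The cases $d\le2$ are in (P5).

At a point $p\ne0$ of $\{x_d=0\}$, every blow-up equals $x_d$ on $\{x_d>0\}$ and is invariant along $p$. By induction it is $x_d^+$. By (P4), $\partial_dW\ge0$ near $p$, so $W$ vanishes on $\{x_d\le0\}$ near $p$. Thus the support of the minimizer $W'=W\mathbf 1_{\{x_d<0\}}$ meets the sphere in a compact subset of the open lower hemisphere.

Suppose $W'\not\equiv0$. Then $a=\max_{\{x_d<0\}}W'/|x_d|$ is attained at a point where $W'>0$, and $|\nabla W'|=a$ at that point.

If $a<1$, then $W'\le(-x_d-\delta)^+$ on $\partial B_1$ for small $\delta>0$. By Lemma 1(d), $W'$ vanishes near $0$, which is absurd. So $a\ge1$.

If $\alpha>0$, we also have $|\nabla W|\le1$, by the following Modica-type argument from [F]. Choose $x_k$ with $|\nabla W(x_k)|\to\sup|\nabla W|$, and rescale around $x_k$ by the factor $W(x_k)$. A subsequence converges smoothly near $0$ to a positive solution $v$ of (1), for which $P=|\nabla v|^2$ has a maximum at $0$. The identity
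$$\Delta P+\alpha\frac{\nabla v\cdot\nabla P}{v}=2|D^2v|^2+\alpha\frac{P(P-1)}{v^2}$$
forces $P(0)\le1$. So $a=1$ when $\alpha>0$.

In all cases $\alpha(1-a^2)\ge0$. Hence $a|x_d|$ is a supersolution of (1) in the lower half-space, and it touches $W'$ from above. By the strong maximum principle, $W'=a|x_d|$ in the whole lower half-space. This contradicts the location of the support of $W'$. ∎

## 3. Jacobi fields

Fix $W\in\mathcal C_d$ and a component $M'$ of $M$. Put $\Omega'=M'\cap\{W>0\}$ and $\Sigma=M'\cap\mathbb S^{d-1}$.

On a relatively open subset of $M'$, let $\mathcal A$ be the space of locally bounded functions that are locally limits of Lipschitz functions in $H^1(\mu\,dx)$. It is closed under products and under composition with smooth functions. Call $g\in\mathcal A$ a *Jacobi field* if
$$\int\mu\,\big(\nabla g\cdot\nabla\xi-|\nabla\nu|^2g\,\xi\big)=0\tag{3}$$
for all compactly supported $\xi\in\mathcal A$. The support of $\xi$ may meet the regular free boundary.

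**Lemma 3.**

(a) For each $e\in\mathbb R^d$, the function $\nu\cdot e$ belongs to $\mathcal A$ and is a Jacobi field.

(b) For each compact $K\subset M'\cap B_3$ there is $A$ such that every nonnegative Jacobi field on $M'\cap B_3$ satisfies $\sup_{K\cap\Omega'}g\le A\inf_{K\cap\Omega'}g$.

(c) Let $w_k\le\tilde w_k$ be minimizers in $B_3$, both converging uniformly to $W$. Let $y\in\Omega'\cap B_3$ and suppose $h_k=(\tilde w_k-w_k)(y)>0$. Then a subsequence of $(\tilde w_k-w_k)/h_k$ converges locally uniformly in $\Omega'\cap B_3$ to $|\nabla W|g$, where $g$ is a positive Jacobi field on $M'\cap B_3$.

*Proof.* **Step 1: a local equation.** Fix $p\in M'$ and choose coordinates with $\nu(p)=e_d$. At a free boundary point, $\nu(p)$ means the inner normal.

Suppose that near $p$ we have minimizers $w_k\le\tilde w_k$ converging to $W$, and numbers $h_k>0$, such that
$$(\tilde w_k-w_k)/h_k\to v=|\nabla W|g$$
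locally uniformly in $\{W>0\}$. We claim that, near $p$, the quotient $g/\nu_d=v/\partial_dW$ belongs to $\mathcal A$ and satisfies
$$\int\mu\,\nu_d^2\,\nabla(g/\nu_d)\cdot\nabla\xi=0\tag{4}$$
for all $\xi\in\mathcal A$ supported near $p$.

If $W(p)>0$, both $v$ and $\partial_dW$ solve the linearization of (1),
$$\operatorname{div}(W^\alpha\nabla v)+W^{\alpha-1}(\Delta W)v=0,$$
and (4) is the equation for their quotient.

Now let $p$ be a regular point. After translating and rescaling, (P4) gives $|\nabla w-e_d|\le\eta$ in $B_4\cap\{w>0\}$, for $w=W,w_k,\tilde w_k$ and $k$ large. Here $\eta$ is as small as we wish. On $Q=B_1'\times(0,1)\subset\mathbb R^{d-1}\times\mathbb R$, define the Lipschitz function $\Psi_w$ by
$$w(x',\Psi_w(x',s))=s.$$
In these variables the energy is
$$\int_Qs^\alpha F(\nabla\Psi_w),\qquad F(q)=\frac{1+|q|^2}{q_d},$$
and
$$D^2F(q)[\chi,\chi]=\frac2{q_d}\left(\Big|\chi'-\frac{\chi_d}{q_d}q'\Big|^2+\frac{\chi_d^2}{q_d^2}\right).\tag{5}$$

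For $\xi\in C_c^1(B_1'\times[0,1))$ and small $|\tau|$, the function $\Psi_w+\tau\xi$ defines an admissible competitor. Therefore $\int s^\alpha DF(\nabla\Psi_w)\cdot\nabla\xi=0$. Subtracting, we see that $z_k=(\Psi_{w_k}-\Psi_{\tilde w_k})/h_k\ge0$ satisfies
$$\int_Qs^\alpha\,\mathbf a_k\nabla z_k\cdot\nabla\xi=0.\tag{6}$$
The symmetric matrices $\mathbf a_k$ are averages of $D^2F$ near $e_d$, so they are uniformly close to $2\,\mathrm{Id}$. By interior convergence, they tend pointwise to $D^2F(\nabla\Psi_W)$.

For every $\alpha>-1$, the measure $s^\alpha ds$ on $[0,\infty)$ is doubling and satisfies the scale-invariant Poincaré inequality on intervals. By taking products, the same holds for $s^\alpha dx'ds$ on the closed half-space. Moser's Harnack inequality therefore holds for nonnegative solutions of (6), up to $\{s=0\}$ and with uniform constants [St].

By the mean value theorem, $z_k$ converges locally uniformly in $Q$ to
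$$z(x',s)=(v/\partial_dW)(x',\Psi_W(x',s)).$$
The Harnack and Caccioppoli inequalities bound $z_k$ in $L^\infty$ and in $H^1(s^\alpha)$ on compact subsets of $B_1'\times[0,1)$. So $z$ solves (6) with matrix $D^2F(\nabla\Psi_W)$. It is a weak limit of Lipschitz functions, hence also a strong limit of Lipschitz functions.

Finally, return to the variable $x$. Using (5) and $dx'ds=\partial_dW\,dx$, the weight becomes $2W^\alpha(\partial_dW)^2=2\mu\nu_d^2$. This proves (4).

**Step 2: proof of (a).** Apply Step 1 to $w_k=W$ and $\tilde w_k=W(\cdot+h_ke)$, with $h_k\downarrow0$ and $e$ close to $e_d$. These functions are ordered near $p$. By linearity, each $\nu_i/\nu_d$ lies in $\mathcal A$, and (4) holds for $g=\nu_i$. Since $\nu_d^{-2}=\sum_i(\nu_i/\nu_d)^2$, each $\nu_i$ lies in $\mathcal A$.

Test (4) for $g=\nu_i$ with $\nu_i\xi$, and sum over $i$. Since $|\nu|=1$, we obtain
$$\int\mu\,\nabla\nu_d\cdot\nabla\xi=\int\mu\,|\nabla\nu|^2\nu_d\,\xi.\tag{7}$$
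For any $g\in\mathcal A$ we have
$$\nabla g\cdot\nabla(\nu_d\xi)=\nu_d^2\nabla(g/\nu_d)\cdot\nabla\xi+\nabla\nu_d\cdot\nabla(g\xi).$$
Together with (7), this shows that (3) and (4) are equivalent near $p$. A partition of unity gives (a).

**Step 3: proof of (b) and (c).** By the equivalence just proved, nonnegative Jacobi fields satisfy a Harnack inequality near every point of the connected set $M'\cap B_3$. Chaining these inequalities gives (b). In (c), the interior Harnack inequality gives a subsequence converging to a positive limit. Steps 1 and 2 identify it as $|\nabla W|$ times a Jacobi field. ∎

**Lemma 4.** We have $\sigma_d>0$ for every $d>d^*$. If $W(x,y)=W_0(x)$ with $W_0\in\mathcal C_k$, then $\sigma(W)\ge\sigma(W_0)$. Consequently
$$j(W)-1-\sigma(W)\le d-N_\gamma\qquad\text{for all }W\in\mathcal C_d.\tag{8}$$

*Proof.* By (P5), the compact set $\operatorname{Sing}(W)\cap\mathbb S^{d-1}$ is empty or has dimension at most $d-4<d-3+\alpha$. Cover it by finitely many small balls $B_{\rho_i}$ centred on it, with $\sum\rho_i^{d-3+\alpha}$ as small as we like.

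By (P1) and homogeneity, the integral of $\mu$ over $\mathbb S^{d-1}\cap B_{2\rho_i}$ is at most $C\rho_i^{d-1+\alpha}$. The standard cutoff $\zeta$, equal to $0$ on these balls and to $1$ outside their doubles, therefore satisfies
$$\int_\Sigma\mu|\nabla\zeta|^2\le C\sum\rho_i^{d-3+\alpha}.$$
Since $\int_\Sigma\mu\le C$, the supremum in (2) is at least $c\int_\Sigma\mu|\nabla\nu|^2$.

This last integral has a uniform positive lower bound. Indeed, each $W\mathbf 1_{\Omega'}$ is itself a singular cone, by Lemmas 1(b) and 2. If the integrals tended to $0$ along a sequence, a subsequence of these cones would converge to a singular cone. The convergence is smooth where the limit is positive, so the limit would have $\nabla\nu\equiv0$. This contradicts Lemma 2. Thus $\sigma_d>0$.

For the second claim put $j=d-k\ge1$ and $b_0=k-2+\alpha$, so that $b=b_0+j$. Fix $0<\kappa<\sigma(W_0)$. On a given component for $W_0$, choose $\zeta_0$ whose quotient in (2) is at least $\kappa(b_0-\kappa)$.

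Write points of $\mathbb S^{d-1}$ as $(\sin\vartheta\,\omega,\cos\vartheta\,\omega')$, with $0<\vartheta\le\pi/2$. The weight in $\vartheta$ is $d\varrho=\sin^{b_0+1}\vartheta\,\cos^{j-1}\vartheta\,d\vartheta$. Put $f=\sin^{-\kappa}\vartheta$. Since $2\kappa<b_0$, we have $\int f^2\sin^{-2}\vartheta\,d\varrho<\infty$. Integrating the derivative of $\sin^{b_0-2\kappa}\vartheta\cos^j\vartheta$ gives
$$\int\Big(\kappa(b_0-\kappa)\frac{f^2}{\sin^2\vartheta}-f'^2\Big)d\varrho=\kappa(b-\kappa)\int f^2\,d\varrho.$$
So $f\zeta_0$ has quotient at least $\kappa(b-\kappa)$. By the integrability just noted, cutting it off near $\vartheta=0$ costs arbitrarily little. Hence $\sigma(W)\ge\kappa$.

Finally, (8) follows by taking $k=d-j(W)$, which exceeds $d^*$ by (P5). ∎

**Lemma 5.** Let $0<\kappa<\sigma(W)$, and let $K\subset\Omega'\cap\overline B_1$ be compact. There is $A$ such that every positive Jacobi field $g$ on $M'\cap B_3$ satisfies
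$$g(\lambda y)\ge A^{-1}\lambda^{-\kappa}g(y')\qquad\text{for all }y,y'\in K,\ 0<\lambda\le1.$$

*Proof.* Choose $\zeta$ as in (2) with
$$\int_\Sigma\mu\zeta^2=1,\qquad \int_\Sigma\mu\,(|\nabla\nu|^2\zeta^2-|\nabla\zeta|^2)\ge\kappa(b-\kappa).$$
By Lemma 3(b), $g$ is locally bounded away from zero. Write $x=e^\tau\omega$, and for $\tau<\log3$ put
$$f=\log g,\qquad G(\tau)=\int_\Sigma\mu\,\zeta^2f(e^\tau\omega)\,d\omega.$$

Test (3) with $e^{-b\tau}\chi(\tau)\zeta(\omega)^2/g$, where $\chi\ge0$ has compact support. This gives
$$0=\iint\mu(\omega)\Big[\zeta^2\big(f_\tau\chi'-bf_\tau\chi-f_\tau^2\chi\big)+\chi\big(2\zeta\nabla\zeta\cdot\nabla_\omega f-\zeta^2|\nabla_\omega f|^2-|\nabla_\omega\nu|^2\zeta^2\big)\Big]d\omega\,d\tau.$$
We have $2\zeta\nabla\zeta\cdot\nabla_\omega f-\zeta^2|\nabla_\omega f|^2\le|\nabla\zeta|^2$ and $\int\mu\zeta^2f_\tau^2\ge G'^2$. Hence $G\in H^1_{\rm loc}$ satisfies, weakly,
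$$G''+bG'+G'^2+\kappa(b-\kappa)\le0.$$

Thus the positive function $Z=e^{G+\kappa\tau}$ satisfies $Z''+(b-2\kappa)Z'\le0$. Equivalently, $e^{(b-2\kappa)\tau}Z'$ is nonincreasing. If $Z'(\tau_0)>0$, then $Z'\ge Z'(\tau_0)$ on $(-\infty,\tau_0)$, because $b>2\kappa$. This contradicts $Z>0$. So $Z$ is nonincreasing, which gives
$$G(\log\lambda)\ge G(0)-\kappa\log\lambda.$$
To conclude, apply Lemma 3(b) on $K\cup\operatorname{supp}\zeta$ to the two Jacobi fields $g$ and $g(\lambda\,\cdot)$. ∎

## 4. Separation of ordered minimizers

Put $c_0=c_*/4$. For minimizers $w\le\tilde w$ and $x\in\Gamma(w)$, define
$$S_x(r)=\min\{\tilde w(y)-w(y):y\in\overline B_r(x),\ w(y)\ge c_0r\}.$$
The set is nonempty by (P1). We write $S=S_0$.

**Lemma 6 (gain near a singular cone).** Let $W\in\mathcal C_d$ and $0<\kappa<\sigma(W)$. For every sufficiently small $\lambda>0$ there is $\delta>0$ with the following property. If $w\le\tilde w$ minimize in $B_3$, both lie within $2\delta$ of $W$ there, and $0\in\Gamma(w)$, then
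$$S(\lambda)\ge\lambda^{-\kappa}S(1).$$

*Proof.* Fix $\kappa'\in(\kappa,\sigma(W))$. Apply Lemma 5 to each of the finitely many compact sets $K=\Omega'\cap\overline B_1\cap\{W\ge c_0\}$. The function $|\nabla W|$ is $0$-homogeneous and positive on $K$. So there is $A$ such that $v=|\nabla W|g$ satisfies
$$v(\lambda y)\ge A^{-1}\lambda^{-\kappa'}v(y')\qquad(y,y'\in K)$$
for every positive Jacobi field $g$. Take $\lambda$ with $A^{-1}\lambda^{-\kappa'}>\lambda^{-\kappa}$.

If no $\delta$ works, there are pairs $w_k\le\tilde w_k$ converging to $W$, with separation functions $S^{(k)}$, and points $y_k\in\overline B_1$ such that
$$w_k(\lambda y_k)\ge c_0\lambda,\qquad(\tilde w_k-w_k)(\lambda y_k)<\lambda^{-\kappa}S^{(k)}(1).$$
Along a subsequence, $y_k\to y\in K$ for one of the components. Choose $y'\in K$ with $W(y')>c_0$. For large $k$,
$$h_k:=(\tilde w_k-w_k)(y')\ge S^{(k)}(1)>0.$$
Lemma 3(c) now produces $v$ with $v(y')=1$ and $v(\lambda y)\le\lambda^{-\kappa}$, a contradiction. ∎

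Say that $w$ is *$\delta$-close* to $W$ if it minimizes in $B_{2/\delta}$ and $|w-W|<\delta$ on $\overline B_{1/\delta}$.

**Lemma 7 (alignment).** Let $W\in\mathcal C_d$ and $\lambda>0$. There is $\delta>0$ with the following property. If $w,w'$ are $\delta$-close to $W$, $|y|\le1$, and $w'(\cdot-y)-w$ does not change sign, then $\operatorname{dist}(y,V(W))\le\lambda$.

*Proof.* Otherwise we let $\delta\to0$ and find $y\notin V(W)$ such that $W(\cdot-y)-W$ has a sign on $\mathbb R^d$. By homogeneity, $W(\cdot-sy)-W$ has the same sign for every $s>0$. So, for one choice of sign, $g=\pm\nu\cdot y$ is a nonnegative Jacobi field.

On each component, $g$ is either zero or positive, by Lemma 3(b). It is bounded, so Lemma 5 excludes the positive case. Thus $\partial_yW\equiv0$, a contradiction. ∎

**Lemma 8 (bounded loss at any scale).** Let $w\le\tilde w$ minimize in $B_8$, with $0\in\Gamma(w)$ and $\Gamma(\tilde w)\cap\overline B_1\ne\emptyset$. Then $S(1)\le C$. For each $\lambda\in(0,1/4]$ there is $c=c(\lambda,d,\gamma)>0$ such that $S(\lambda)\ge cS(1)$.

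*Proof.* By (P1), both functions are uniformly bounded and Lipschitz in $B_2$. This gives the first claim.

Suppose the second fails along a sequence. We may assume $w_k\to w$, and that the points $y_k$ realizing $S^{(k)}(\lambda)$ converge to $y\in\overline B_\lambda$, with $w(y)>0$.

Let $\Omega'$ be the component of $\{w>0\}\cap B_2$ containing $y$. The minimizer $w\mathbf 1_{\Omega'}$ has a free boundary point on the segment $[0,y]$. By (P1), there is $y'\in\Omega'\cap B_1$ with $w(y')\ge c_*/2>c_0$. The interior Harnack inequality along a path in $\Omega'$ gives
$$S^{(k)}(\lambda)\ge c\,(\tilde w_k-w_k)(y')\ge c\,S^{(k)}(1)$$
for large $k$, with $c>0$ independent of $k$. This is a contradiction. ∎

From now on fix compact sets $K\subset B_1$ and $I\subset(-1,1)$, and put $r_0=\operatorname{dist}(K,\partial B_1)/16$. By Lemma 1(c), $w_t\le w_{t'}$ whenever $t<t'$.

**Lemma 9 (initial separation).** There is $c>0$ such that, for $t<t'$ in $I$ and $x\in K\cap\Gamma(w_t)$, the pair $(w_t,w_{t'})$ satisfies
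$$S_x(r_0)\ge c(t'-t).$$

*Proof.* **Case $\gamma\ge0$.** Put $\epsilon=\theta(t'-t)/(1+\sup_{s\in I}\|\varphi_s\|_\infty)$ and $v=(1+\epsilon)u_t$. The trace of $v$ is at most $\varphi_{t'}$, strictly where it is positive. Moreover $v$ minimizes
$$E(v)+\ell\int\Phi(v),\qquad \Phi(v)=v^\gamma\mathbf 1_{\{v>0\}},\qquad \ell=(1+\epsilon)^{2-\gamma}-1>0.$$

Compare $v$ with $v\wedge u_{t'}$, and $u_{t'}$ with $v\vee u_{t'}$, each for its own functional. The two nonnegative energy differences add up to
$$\ell\int\big(\Phi(v\wedge u_{t'})-\Phi(v)\big)\le0,$$
so they both vanish, and so does this integral.

If $\gamma>0$, strict monotonicity of $\Phi$ gives $v\le u_{t'}$. If $\gamma=0$, then $v\vee u_{t'}$ minimizes $E$ and $v$ is harmonic where positive, so the proof of Lemma 1(c) again gives $v\le u_{t'}$. Thus $w_{t'}\ge(1+\epsilon)^{1/\beta}w_t$, which proves the claim.

**Case $\gamma<0$.** For $t\in I$, admissibility gives $c_1\le w_t\le C$ on $\partial B_1$, for some $c_1\in(0,1)$. By Lemma 1(d),
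$$|x|-1+c_1\le w_t\le C'\quad\text{in }B_1.$$
So in the annulus $\{1-c_1/2<|x|<1\}$, the function $z=u_{t'}-u_t\ge0$ satisfies $\Delta z\le Cz$. Its trace on $\partial B_1$ is at least $\theta(t'-t)$.

Fix $\rho<1$ with $\rho>\max\{1-c_1/4,1-r_0\}$. Comparison with a radial solution of $\Delta\psi=C\psi$ gives $z\ge c(t'-t)$ on $\partial B_\rho$. Interior gradient bounds then give $u_t(\cdot+e)<u_{t'}$ on $\partial B_\rho$ whenever $|e|\le c'(t'-t)$. By Lemma 1(c),
$$w_t(\cdot+e)\le w_{t'}\quad\text{in }B_\rho,\qquad|e|\le c'(t'-t).\tag{9}$$

Let $y\in\overline B_{r_0}(x)$ with $w_t(y)\ge c_0r_0$. Follow the segment from $y$ to $x$ until $w_t$ first equals $c_0r_0/2$. This piece contains a point $y'$ with $|\nabla w_t(y')|\ge c_0/2$. By (9) and interior $C^2$ bounds, $(w_{t'}-w_t)(y')\ge c(t'-t)$. The interior Harnack inequality along the same piece transfers this bound to $y$. ∎

## 5. The covering argument

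**Parameters.** For each $W\in\mathcal C_d$, pick any numbers
$$a_W>j(W),\qquad 0<\kappa_W<\sigma(W).$$
Choose $\lambda_W\in\{2^{-2},2^{-3},\dots\}$ so small that:

- Lemma 6 applies with $\kappa_W$ and $\lambda_W$;
- the set $\{y\in\overline B_1:\operatorname{dist}(y,V(W))\le\lambda_W\}$ splits into at most $\lambda_W^{-a_W}$ sets of diameter at most $\lambda_W$.

Then choose $\delta_W\le1/4$ as in Lemmas 6 and 7. The singular cones that are $\delta_W$-close to $W$ form an open neighbourhood $U_W$ of $W$ in $\mathcal C_d$.

Now fix a finite list $W_1,\dots,W_m$, with parameters $a_i,\kappa_i,\lambda_i,\delta_i$, and fix $\varepsilon>0$. After these choices, take $L$ to be a positive integer power of every $1/\lambda_i$, so large that $m+1\le L^\varepsilon$. Put $r_k=r_0L^{-k}$.

**Types.** Let
$$X=\{(x,t)\in K\times I:x\in\operatorname{Sing}(w_t)\}.$$
The *$k$-th type* of $(x,t)\in X$ is the least $i\ge1$ such that $(w_t)_{x,r}$ is $\delta_i$-close to $W_i$ for all $r\in[r_{k+1},r_k]$. If there is no such $i$, the type is $0$. Let $X_B$ be the set of points whose type is $0$ for at most $B$ values of $k$.

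**Proposition 10.** For each $B$ there is $A$ with the following property. For every $n$, the set $X_B$ is covered by finitely many products $P\times T$, where $\operatorname{diam}P\le r_n$ and $T$ is an interval of length at most $Ar_n$. For every $p\in(0,1]$, this covering satisfies
$$\sum|T|^p\le A\,L^{n(D_p+\varepsilon)},\qquad D_p=\max_i\big(a_i-p(1+\kappa_i)\big).\tag{10}$$

*Proof.* Sort the points of $X_B$ by their first $n$ types $(i_0,\dots,i_{n-1})$. There are at most $(m+1)^n\le L^{n\varepsilon}$ classes. Fix a nonempty class, and set $a_0=\kappa_0=0$. Constants below are independent of $n$ and of the class.

*Space.* Split the class into boundedly many cells of spatial diameter at most $r_0$. We refine these cells inductively.

Suppose $i_k=i\ge1$, and a cell has spatial diameter at most $r=r_k\lambda_i^l>r_{k+1}$. Fix $(x,t)$ in the cell. For any other point $(x',t')$ in it, $w_t$ and $w_{t'}$ are ordered. Lemma 7, applied to $(w_t)_{x,r}$ and $(w_{t'})_{x',r}$, gives
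$$\operatorname{dist}\big((x'-x)/r,V(W_i)\big)\le\lambda_i.$$
So the cell splits into at most $\lambda_i^{-a_i}$ cells of spatial diameter at most $\lambda_ir$. Passing from $r_k$ to $r_{k+1}$ therefore multiplies the number of cells by at most $L^{a_i}$.

If $i_k=0$, we use the trivial factor $CL^d$. This happens at most $B$ times. Hence the class splits into at most
$$C\,L^{\sum_ka_{i_k}}\tag{11}$$
cells of spatial diameter at most $r_n$.

*Time.* Let $(x,t)$ and $(x',t')$ lie in one final cell, with $t<t'$. Consider $S_x$ for the pair $(w_t,w_{t'})$.

We have $|x-x'|\le r_n$, and cones are uniformly Lipschitz. So there is $n_0$, independent of $n$, with the following property. If $k<n-n_0$ and $i_k=i\ge1$, then both $(w_t)_{x,r}$ and $(w_{t'})_{x,r}$ lie within $2\delta_i$ of $W_i$ in $B_3$, for all $r\in[r_{k+1},r_k]$. For such $k$, iterating Lemma 6 gives
$$S_x(r_{k+1})\ge L^{\kappa_{i_k}}S_x(r_k).$$

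For the remaining values of $k$, at most $B+n_0$ in number, Lemma 8 gives $S_x(r_{k+1})\ge cS_x(r_k)$. It also gives $S_x(r_n)\le Cr_n$. Starting from Lemma 9, we obtain
$$c(t'-t)L^{\sum_k\kappa_{i_k}}\le Cr_n.$$
So the times in each cell lie in an interval $T$ with
$$|T|\le C\,L^{-\sum_k(1+\kappa_{i_k})}.\tag{12}$$

At most $B$ of the $i_k$ vanish. By (11) and (12), the class therefore contributes at most $CL^{nD_p}$ to the sum in (10). Summing over the classes finishes the proof. ∎

### Proof of Theorem A

Given the numbers $a_W,\kappa_W$, use compactness of $\mathcal C_d$ to choose the list so that the sets $U_{W_i}$ cover $\mathcal C_d$. We first show that $X=X_B$ for some $B$.

There is $R>1$ with the following property. Suppose $w$ minimizes in $B_{2R}$, $0\in\operatorname{Sing}(w)$, and
$$\int_{B_R\setminus B_{1/R}}|y|^{-d-2\beta}(y\cdot\nabla u-\beta u)^2\le1/R.\tag{13}$$
Then, for some $i$, all the rescalings $w_{0,\rho}$ with $\rho\in[1/L,1]$ are $\delta_i$-close to $W_i$.

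Indeed, take counterexamples with $R\to\infty$. A subsequence converges to a minimizer that is singular at $0$. The limit is homogeneous, by (13) and weak lower semicontinuity, so it lies in some $U_{W_i}$. The rescalings converge to this same cone, uniformly for $\rho\in[1/L,1]$. This is a contradiction.

The annuli $B_{Rr_k}(x)\setminus B_{r_k/R}(x)$ have bounded overlap. By (P3), the hypotheses above hold for $(w_t)_{x,r_k}$ for all but a uniformly bounded number of $k$. Thus $X=X_B$ for some $B$.

*Part 1.* Suppose $d^*<d<N_\gamma$. By (8) and $\sigma(W)\le b/2$,
$$p_*:=\sup_{W\in\mathcal C_d}\frac{j(W)}{1+\sigma(W)}<1.$$
Given $p\in(p_*,1]$, choose the parameters so that $a_W<p(1+\kappa_W)$ for all $W$. Then $D_p<0$, and we take $\varepsilon<-D_p$. Letting $n\to\infty$ in (10), the set of times occurring in $X$ is $\mathcal H^p$-null. Exhausting $B_1$ and $(-1,1)$ by compact sets, we conclude that the singular times have Hausdorff dimension at most $p_*$.

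*Parts 2 and 3.* Given $\varepsilon>0$, use (8) to choose the parameters so that $D_1\le d-N_\gamma+\varepsilon$. Let $\mathcal N_n(t)$ count the products in the $n$-th covering for which $t\in T$. Then $K\cap\operatorname{Sing}(w_t)$ is covered by $\mathcal N_n(t)$ sets of diameter at most $r_n$, and
$$\int_I\mathcal N_n(t)\,dt\le A\,L^{n(d-N_\gamma+2\varepsilon)}.$$
Multiplying by $Cr_n^d$ proves part 3, since $\varepsilon$ is arbitrary.

By Chebyshev's inequality and the Borel–Cantelli lemma, for a.e. $t\in I$ we have $\mathcal N_n(t)\le L^{n(d-N_\gamma+3\varepsilon)}$ for all large $n$. Taking countably many $\varepsilon$, $K$ and $I$ proves part 2. ∎

### Proof of Theorem B

Let $\mathcal K=\{W\in\mathcal C_d:j(W)-1-\sigma(W)<q\}$. For $W\in\mathcal K$, choose the parameters so that $a_W-1-\kappa_W<q$. Countably many sets $U_{W_i}$, with $W_i\in\mathcal K$, cover $\mathcal K$. For each $m$, use the list $W_1,\dots,W_m$, with $\varepsilon<q-D_1$ and a corresponding $L$. Denote the resulting sets by $X_B^m$.

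Suppose that all tangent cones at $(x,t)\in X$ lie in $\mathcal K$. They form a compact set, which is therefore contained in $U_{W_1}\cup\dots\cup U_{W_m}$ for some $m$. For this list, only finitely many types of $(x,t)$ are $0$. Otherwise a blow-up along the corresponding scales $r_k$ would be a tangent cone outside that union. So $(x,t)\in X^m_B$ for some $m$ and $B$.

For each $X_B^m$, (10) gives $\sum_nr_n^q\int_I\mathcal N_n(t)\,dt<\infty$. Hence $r_n^q\mathcal N_n(t)\to0$ for a.e. $t$, and the slice of $X^m_B$ at such a time is $\mathcal H^q$-null. A countable union over $m$, $B$, $K$ and $I$ finishes the proof. ∎

## 6. The Alt–Caffarelli problem in dimension nine

**Corollary C.** Let $\gamma=0$ and $d=9$. For a.e. $t$, every singular point of $w_t$ has a tangent cone of the form $W(x,y)=W_0(x)$, $(x,y)\in\mathbb R^7\times\mathbb R^2$, up to rotation, with $\Lambda(W_0)\le4$. For any such cone, $\Gamma(W_0)\cap\mathbb S^6$ is connected. In particular, $W_0$ is not the De Silva–Jerison cone.

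*Proof.* Since $d^*=6$ [O], we have $j(W)\le2$. Theorem B with $q=0$ gives a tangent cone with $j(W)=2$ and $\sigma(W)\le1$. By Lemma 4, $\sigma(W_0)\le1$, which means $\Lambda(W_0)\le4$.

The set $\Sigma=\overline{\{W_0>0\}}\cap\mathbb S^6$ is smooth by (P5), and connected by [ESV, Theorem 2.3]. Let $H=-\partial_{\nu\nu}W_0$ be the mean curvature of its boundary. The function $P=|\nabla W_0|$ satisfies $\Delta P=|\nabla\nu|^2P$ in $\Sigma$ and $\partial_\nu P=-HP$ on $\partial\Sigma$. Substituting $f=P\zeta$ in (2) gives the usual principal eigenvalue:
$$\Lambda(W_0)=\sup_f\frac{\int_{\partial\Sigma}Hf^2-\int_\Sigma|\nabla f|^2}{\int_\Sigma f^2}.$$

If $\partial\Sigma$ is disconnected, take a nonconstant harmonic function $h$ on $\Sigma$ that is locally constant on $\partial\Sigma$. Then $h_{\nu\nu}=-Hh_\nu$ on $\partial\Sigma$, and Bochner's formula gives
$$\int_\Sigma\big(|\nabla^2h|^2+5|\nabla h|^2\big)=\int_{\partial\Sigma}H|\nabla h|^2.$$
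Testing with $f=|\nabla h|$ yields $\Lambda(W_0)\ge5$, a contradiction. The De Silva–Jerison cone has two boundary components on the sphere, so it is excluded. ∎

Generic smoothness in $\mathbb R^9$ for $\gamma=0$ would thus follow from the inequality $\Lambda>4$ for all singular minimizing cones in $\mathbb R^7$. That inequality is not proved here.
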